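\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Quantum Baker Maps with Arbitrary Spiral Angle:\\
Simple Spectra and the Random Matrix Form Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We define piecewise affine baker maps with two degrees of freedom whose trajectories spiral through any prescribed angle, and we quantize them exactly. The earlier loxodromic baker map was confined to a quarter turn, and a symmetry made its spectrum highly degenerate. For almost all parameters of the new maps, including explicit values, we prove that the spectrum is simple for every admissible Planck constant and that no power of the propagator is a tensor product. The Gutzwiller trace formula is established with a bound on diffraction. If the number of strips is a sufficiently large power of two, the classical map is Bernoulli and the mean of $|\Tr U^t|^2$ over Planck's constant is $t+O(2^{-\sqrt t/2})$. The slope of the circular unitary ensemble is thus obtained for a single baker map, without a random perturbation and without assuming the diagonal approximation.
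\end{abstract}

\maketitle

\section{Introduction}

An unstable periodic orbit of an area preserving map has real multipliers. With two degrees of freedom the multipliers may instead form a complex quartet, so that neighbouring trajectories wind around the orbit as they leave or approach it. Such loxodromic motion survives small perturbations. One would therefore like an elementary model of it in which to examine the Bohigas-Giannoni-Schmit (BGS) conjecture \cite{BGS}, that classical chaos produces the spectral fluctuations of random matrices.

Loxodromic cat maps can be quantized \cite{RSOA}, but their propagators are periodic in time. Del Santoro, Vallejos and Ozorio de Almeida \cite{SVO} turned to the quantum baker map \cite{BV,Sar}, continuing their study of coupled bakers \cite{VSO}. They composed two bakers with a rotation by $\pi/2$, the angle permitted by their partition. They found that this rotation commutes with the product map and that the spectrum has many degeneracies. The fourth power of their propagator is a tensor product, and orbits of even period have real multipliers.

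It is difficult to establish random matrix behaviour even for the ordinary baker map. The slope of its form factor is derived from the sum rule of Hannay and Ozorio de Almeida \cite{HOA} and Berry's diagonal approximation \cite{Berry}; see \cite{Tanner,SV,SVG}. This derivation neglects the anomalous terms caused by the discontinuities \cite{SarVor,TVS}. It also assumes that coincidences of actions, other than those due to symmetry, are negligible. Rigorous derivations of random matrix correlations have typically introduced an ensemble, such as disordered spin chains \cite{BKP}, random surfaces \cite{Rudnick} or random potentials \cite{Moy}.

Here the rigid rotation is replaced by a shear and an exchange of coordinates. This gives a baker map with $M\geq2$ strips, any spiral angle $\theta\in(0,\pi)$ and $2M$ offsets. It has a unitary propagator $U$ of dimension $N^2$ whenever $N=1/h$ is a multiple of $M$. We impose two arithmetic conditions on the parameters. They hold for almost all offsets at every angle outside a countable set, and we give explicit examples. Under these conditions we prove the following.

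(A) {\it For every $M\ge2$ and every $N$, the spectrum of $U$ is simple, and no power $U^n$, $n\geq1$, is similar to a nontrivial tensor product. Only scalars commute with $U$ among matrices with algebraic entries.}

(B) {\it For every $M\geq2$ and every $t\geq1$, $\Tr U^t$ equals its Gutzwiller sum up to $O(N^{-1}\log^{t-1}N)$.}

(C) {\it There is an absolute constant $r_0$ such that, for $M=2^r$ with $r\geq r_0$, the classical map is Bernoulli and}
\begin{equation}
K(t)\equiv\lim_{n\to\infty}\frac1n\sum_{N=M,2M,\ldots,nM}|\Tr U^t|^2
=t+O\big(2^{-\sqrt t/2}\big).
\label{main}
\end{equation}

The circular unitary ensemble (CUE) gives exactly $t$. In (\ref{main}) the classical map, including $M$, is held fixed. The result concerns the initial slope of the form factor, and we do not prove the BGS conjecture for nearest neighbour spacings.

Section II recalls the ordinary baker map, and Sec.~III defines the new one. Statement (A) is proved in Sec.~IV and statement (B) in Sec.~V. Section VI shows that almost every symbolic word labels exactly one periodic point. Section VII shows that distinct orbits seldom share an action, which leads to (C).

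\section{Review of baker maps and their form factors}

We write $[z]$ and $\{z\}$ for integer and fractional parts, $e(z)=e^{2\pi iz}$, and
\begin{equation}
I_j=[\,j/M,(j+1)/M),\qquad j=0,\ldots,M-1 .
\end{equation}
The baker map with $M$ strips sends $(q,p)$ to $(q',p')=(Mq-\epsilon,(p+\epsilon)/M)$, where $\epsilon=[Mq]$. On the domain $q,p'\in I_\epsilon$ it is generated by $W_\epsilon=Mp'q-\epsilon p'-\epsilon q$.

The prescription of Balazs and Voros \cite{BV} restricts $q$ and $p'$ to a mesh of step $1/N$. It takes $\langle p'|B|q\rangle$ proportional to $e(-NW_\epsilon)$ on these domains, and zero elsewhere. The resulting blocks are Fourier matrices, so $B$ is unitary. Other piecewise affine maps are quantized in \cite{DDG}.

The map of \cite{SVO} is $R\,(B\otimes B)$, with $M=2$ and the shifted mesh of \cite{Sar}. The quarter turn $R$ commutes with $B\otimes B$. If $t$ is a multiple of four, the squared modulus of the trace at time $t$ is therefore $|\Tr B^t|^4$. For a CUE matrix of dimension $D$, the mean of $|\Tr U^t|^2$ is $\min(t,D)$ \cite{Haake}.

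\section{Definition of the baker map with arbitrary angle}

Let $q=(x,y)$ and $p=(\xi,\eta)$ range over $[0,1)^2$. Choose $\theta\in(0,\pi)$ and real offsets $c_j,d_j$, $0\le j<M$, and put
\begin{equation}
a=2\sqrt M\cos\theta,\qquad \beta=\sqrt M\,e^{i\theta}.
\end{equation}
On the domain $x,\eta'\in I_\epsilon$ we take the generating function
\begin{equation}
W_\epsilon(p',q)=\xi'y+\eta'(ay-Mx+c_\epsilon)+d_\epsilon x .
\end{equation}
The relations $q'=\partial W/\partial p'$ and $p=\partial W/\partial q$, read modulo one, define the map $\Phi$:
\begin{equation}
\begin{aligned}
x'&=y,&\qquad y'&=\{ay-Mx+c_\epsilon\},\\
\eta'&=(\epsilon+\{d_\epsilon-\xi\})/M,&\qquad \xi'&=\{\eta-a\eta'\},
\end{aligned}
\label{map}
\end{equation}
with $\epsilon=[Mx]$. It carries the slab $x\in I_\epsilon$ bijectively onto the slab $\eta'\in I_\epsilon$. It is affine on finitely many polyhedra, with the constant symplectic derivative
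\begin{equation}
D\Phi=\begin{pmatrix}A&0\\0&A^{-T}\end{pmatrix},\qquad
A=\begin{pmatrix}0&1\\-M&a\end{pmatrix}.
\end{equation}

The eigenvalues of $A$ are $\beta$ and $\bar\beta$. In suitable oblique axes, position differences therefore turn through $\theta$ and grow by $\sqrt M$ at each step. Momentum differences turn through $\theta$ and shrink by the same factor. If $\theta/\pi$ is irrational, $\beta^t$ is never real and orbits of every period are loxodromic.

For the quantum map, all four coordinates run over the multiples of $1/N$ in $[0,1)$, and $\langle q|p\rangle=N^{-1}e(Np\cdot q)$. We set
\begin{equation}
\langle p'|U|q\rangle=\frac{\sqrt M}{N}\,e\big(-NW_\epsilon(p',q)\big)
\quad\mbox{if } x,\eta'\in I_\epsilon ,
\end{equation}
and zero if $x$ and $\eta'$ lie in different strips. In the position representation,
\begin{equation}
\langle q'|U|q\rangle=\delta_{x'y}\,\frac{\sqrt M}{N}\sum_{\eta\in I_\epsilon}
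e\big(N\eta(y'-ay+Mx-c_\epsilon)-Nd_\epsilon x\big).
\label{pos}
\end{equation}

Label the mesh by $k,l=0,\ldots,N-1$, and let $j(k)$ be the strip containing $k/N$. Put $\alpha=e(-a/N)$, $\gamma_j=e(-c_j)$ and $\delta_j=e(-d_j)$. Then (\ref{pos}) reads
\begin{equation}
U=P\,(F\otimes1)\,Z\,(\Gamma G\Delta\otimes1).
\label{factor}
\end{equation}
Here $P$ exchanges the two tensor factors, $F_{kl}=N^{-1/2}e(kl/N)$, and $G$ is the direct sum of $M$ such Fourier matrices of size $N/M$. The other matrices are diagonal:
\begin{equation}
Z=\mathrm{diag}(\alpha^{kl}),\qquad
\Gamma=\mathrm{diag}(\gamma_{j(k)}^k),\qquad
\Delta=\mathrm{diag}(\delta_{j(k)}^k).
\end{equation}
Hence $U$ is unitary for all angles and offsets.

The two arithmetic conditions are these.

(G1) The $2M+1$ numbers $e(a),e(c_j),e(d_j)$ are algebraically independent over $\Q$.

(G2) The number $a$ is transcendental, and the $(M+1)^2$ numbers $1,c_j,d_i,d_ic_j$ are linearly independent over $\Q(a)$.

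Statement (A) uses only (G1), while (B) and (C) use only (G2). The latter forces $\theta/\pi$ to be irrational. Whenever $a$ and $e(a)$ are transcendental, the offsets that violate either condition lie in countably many proper analytic subsets, so they have measure zero.

For an explicit example, let $2\pi a$ be a nonzero rational number, and let the $2\pi c_j$ and $2\pi d_j$ be the square roots of $2M$ distinct primes. The Lindemann-Weierstrass theorem \cite{Baker} says that the exponentials of algebraic numbers that are linearly independent over $\Q$ are algebraically independent. This gives (G1). Square roots of distinct squarefree integers are linearly independent over $\Q$, and remain so over $\Q(a)=\Q(\pi)$ because $\pi$ is transcendental. This gives (G2). The corresponding angles are dense in $(0,\pi)$.

\section{Symmetries and level degeneracies}

At $\theta=\pi/2$ we have $Z=1$, and (\ref{factor}) shows that $U^2$ is a tensor product, much as in \cite{SVO}. We now show that (G1) removes this structure, by measuring the eigenvalues with a valuation.

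A valuation satisfies $\nu(zz')=\nu(z)+\nu(z')$ and $\nu(z+z')\geq\min(\nu(z),\nu(z'))$, with equality when $\nu(z)\neq\nu(z')$. By (G1), $\alpha,\gamma_j,\delta_j$ may be treated as indeterminates over the algebraic numbers. Give $\alpha$ the weight $\sqrt2$ and each $\gamma_j,\delta_j$ the weight $1$. Let $\nu$ of a polynomial be the least weight of its monomials. This valuation vanishes on nonzero algebraic numbers. It extends to rational functions and then to their algebraic closure, which contains the eigenvalues of $U$.

Let $s_n$ be the $n$th elementary symmetric function of the eigenvalues. By the Newton polygon theorem \cite{Neukirch}, the valuations of the eigenvalues, with multiplicity, are the slopes of the lower convex hull of the points $(n,\nu(s_n))$.

Put $T=\mathrm{diag}(\gamma_0^k)$ and write $\Gamma G\Delta=TG_0T$. Then $G_0$ differs from $G$ by diagonal factors whose diagonal entries have valuation zero. Permuting the factors of (\ref{factor}) cyclically, and using $(T\otimes1)P=P(1\otimes T)$, we find that $U$ is similar to
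\begin{equation}
\Lambda Y,\qquad \Lambda=(T\otimes T)Z,\qquad Y=(G_0\otimes F)P .
\end{equation}
The entries of $Y$ have nonnegative valuation. The diagonal entry $\Lambda_{kl}$ at the index $(k,l)$ has valuation
\begin{equation}
w_{kl}=k+l+\sqrt2\,kl .
\label{weights}
\end{equation}
These weights increase strictly in each index, and their only coincidences are $w_{kl}=w_{lk}$. The expansion in principal minors,
\begin{equation}
s_n=\sum_{|J|=n}\det Y_{JJ}\prod_{(k,l)\in J}\Lambda_{kl},
\label{minors}
\end{equation}
gives $\nu(s_n)\geq V_n$, where $V_n$ is the sum of the $n$ smallest weights.

Call $J$ a diagram if, together with $(k,l)$, it contains all $(k',l')$ with $k'\le k$ and $l'\le l$. The leading principal minors of $F$ and $G$ are, up to normalization, products of nonzero Vandermonde determinants. So $F$ and $G_0$ each factor into a unit lower triangular matrix, a diagonal matrix with entries of valuation zero, and a unit upper triangular matrix. Taking tensor products gives $G_0\otimes F=\mathcal{LDR}$. For two diagrams of equal size, triangularity implies
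\begin{equation}
(G_0\otimes F)_{JJ'}=\mathcal L_{JJ}\,\mathcal D_{JJ'}\,\mathcal R_{J'J'} .
\end{equation}
The determinant has valuation zero if $J=J'$. It vanishes otherwise, because $\mathcal D_{JJ'}$ has a zero row. Taking $J'$ to be the mirror image of $J$, we see that $\det Y_{JJ}$ has valuation zero for a symmetric diagram and vanishes for any other diagram.

Every set $J=\{(k,l):w_{kl}<w\}$ is a symmetric diagram, and it is the only set of its size with least total weight. Thus $\nu(s_n)=V_n$ for $n=|J|$. These values of $n$ include all the corners of the graph of $V_n$. It follows that {\it the valuations of the eigenvalues are the numbers $w_{kl}$.}

Two eigenvalues can therefore coincide only if they share a valuation $w=w_{kl}=w_{lk}$ with $k\ne l$. Suppose that both equal $z$, and let $J$ and $n$ be as above. The terms of least valuation in $s_{n+1}$ add up to $2z$ times the product of the $n$ eigenvalues of valuation below $w$. Hence $\nu(s_{n+1})=V_{n+1}$. In (\ref{minors}), however, the only sets of size $n+1$ and weight $V_{n+1}$ are $J\cup\{(k,l)\}$ and $J\cup\{(l,k)\}$. Both are unsymmetric diagrams, so $\nu(s_{n+1})>V_{n+1}$. This contradiction proves that the spectrum is simple.

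Next suppose that $U^n$ is similar to $U_1\otimes U_2$, with both dimensions at least two. Rescale the factors so that $U_2$ has the eigenvalue $1$. The eigenvalues of the factors are then eigenvalues of $U^n$ or ratios of them. Taking $\nu/n$, and identifying $\Z+\sqrt2\,\Z$ with $\Z^2$, we express the multiset
\begin{equation}
\Sigma=\{(k+l,kl):0\le k,l<N\}
\end{equation}
as a sum $\Sigma_1+\Sigma_2$. The origin occurs only once in $\Sigma$, so neither summand is concentrated at one point.

Since $(k+l,kl)$ is affine in each index, the convex hull of $\Sigma$ is the triangle with vertices $(0,0)$, $(N-1,0)$ and $(2N-2,(N-1)^2)$. The side joining the first and last vertices contains just two elements of $\Sigma$, counted with multiplicity. But a Minkowski summand of a triangle is a point or a homothetic triangle. Each $\Sigma_i$ thus has at least two elements on its corresponding side, and $\Sigma$ has at least four. No such factorization exists.

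Consider finally a matrix $X$ with algebraic entries. This includes the permutations, reflections, mesh translations and Fourier transforms from which baker symmetries are usually built. If $XU=UX$, then by (G1) this holds identically in $\alpha,\gamma_j,\delta_j$. Put $T_z=\mathrm{diag}(z^k)$. Multiplying all the $\delta_j$, or all the $\gamma_j$, by $z$ changes $U$ into
\begin{equation}
U\,(T_z\otimes1)\qquad\mbox{or}\qquad(1\otimes FT_zF^{-1})\,U,
\label{scale}
\end{equation}
respectively. So for every diagonal $D$, the matrix $X$ commutes with $D\otimes1$, with $1\otimes FDF^{-1}$, and with $U^{-1}(D\otimes1)U=1\otimes D$. The matrices $D$ and $FDF^{-1}$ generate the full matrix algebra. Hence $X=D_0\otimes1$ with $D_0$ diagonal. Then $X=U^{-1}XU=1\otimes D_0$ is a scalar, which completes the proof of (A).

The same argument excludes a time reversal $XU^TX^{-1}=U$ with algebraic $X$ when $N>M$. The first substitution in (\ref{scale}) would make $U(T_z\otimes1)U^{-1}=X(T_z\otimes1)X^{-1}$ independent of the parameters. The second would then force $GT_zG^{-1}$ to be diagonal for all $z$, which is false. This is why we compare with the CUE.

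\section{Traces and periodic orbits}

Let $x_n$ be the value of $x$ before step $n$, and $\eta_n$ the value of $\eta$ after that step. Both lie in $I_{\epsilon_n}$. Eliminating $y$ and $\xi$ from (\ref{map}) gives
\begin{equation}
\begin{aligned}
x_{n+2}-ax_{n+1}+Mx_n&=c_{\epsilon_n}+m_n,\\
\eta_{n-2}-a\eta_{n-1}+M\eta_n&=d_{\epsilon_n}+m'_n,
\end{aligned}
\label{rec}
\end{equation}
with integers $m_n,m'_n$.

For a word $\epsilon$ of length $t$, take indices modulo $t$. Write $c=(c_{\epsilon_n})$, $d=(d_{\epsilon_n})$ and $Q_\epsilon=\prod_nI_{\epsilon_n}$. Let $L$ be the circulant matrix defined by $(Lx)_n=x_{n+2}-ax_{n+1}+Mx_n$. Its eigenvalues are $(\omega-\beta)(\omega-\bar\beta)$ with $\omega^t=1$, so $|\det L|=|\beta^t-1|^2$. The fixed points of $\Phi^t$ with word $\epsilon$ correspond to the pairs $m,m'\in\Z^t$ for which both
\begin{equation}
x^m=L^{-1}(c+m),\qquad \eta^{m'}=L^{-T}(d+m')
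\label{stat}
\end{equation}
lie in $Q_\epsilon$. The action of such a point is
\begin{equation}
S=(d+m')\cdot L^{-1}(c+m),
\label{action}
\end{equation}
and it is constant along the orbit.

Under (G2), {\it no coordinate of any of the vectors (\ref{stat}) is rational.} Indeed, each coordinate of $x^m$ is a combination of $1$ and the $c_j$ over $\Q(a)$, in which the coefficients of the $c_j$ add up to $1/(1-a+M)\neq0$. The same applies to $\eta^{m'}$. This fact suppresses the boundary anomalies found in \cite{SarVor,TVS}.

From (\ref{pos}) we have exactly
\begin{equation}
\Tr U^t=M^{t/2}\sum_\epsilon N^{-t}\sum_{x,\eta\in Q_\epsilon}
e\big(N(\eta\cdot Lx-c\cdot\eta-d\cdot x)\big),
\label{path}
\end{equation}
where $x$ and $\eta$ run over the mesh. Fix $\epsilon$. Constants in the rest of this section may depend on everything except $N$.

No $x^m$ lies on the boundary of $Q_\epsilon$. So there is a smooth partition of unity $\psi_0(x)+\cdots+\psi_t(x)=1$ on the closure of $Q_\epsilon$ with the following properties. The function $\psi_0$ has compact support in the interior of $Q_\epsilon$. For $n\ge1$, $(Lx-c)_n$ is never an integer on the support of $\psi_n$. In particular, $\psi_0(x^m)=1$ for each $x^m\in Q_\epsilon$.

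For the term with $\psi_0$, Poisson summation in $x$ gives
\begin{equation}
\sum_{m'}\sum_{\eta\in Q_\epsilon}g\big(N(\eta-\eta^{m'})\big)\,e(-Nc\cdot\eta),
\qquad g(\zeta)=\int\psi_0(x)\,e(\zeta\cdot Lx)\,dx .
\end{equation}
The function $g$ decays faster than any power, and the $\eta^{m'}$ form a shifted lattice that misses the boundary of $Q_\epsilon$. Up to $O(N^{-\infty})$, we may keep only the $\eta^{m'}\in Q_\epsilon$ and extend the sum over $\eta$ to the infinite mesh. A second Poisson summation then yields
\begin{equation}
|\det L|^{-1}\sum_{x^m,\,\eta^{m'}\in Q_\epsilon}e(-NS).
\end{equation}

For the term with $\psi_n$, $n\geq1$, we first sum the geometric series in $\eta_n$. This leaves two terms, each with $\eta_n$ frozen at an endpoint $b$ of $I_{\epsilon_n}$. They have the smooth amplitude $\pm\psi_n(x)/(e((Lx-c)_n)-1)$. Summation by parts in every coordinate of $x$ bounds each of them, including the factor $N^{-t}$, by
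\begin{equation}
C\sum_{\eta:\ \eta_n=b}\ \prod_{k=1}^t\frac1{1+|\zeta_k|},
\qquad \zeta=NL^T(\eta-\eta^{m'}).
\label{diff}
\end{equation}
Here $m'$ is an integer vector nearest to $L^T\eta-d$. Only finitely many $m'$ occur, and $|\zeta_k|\le N/2$.

For each $m'$ the points $\zeta$ are uniformly separated, and they lie on the hyperplane
\begin{equation}
\sum_k(L^{-T})_{nk}\,\zeta_k=N\big(b-\eta^{m'}_n\big).
\end{equation}
Since $b$ is rational, the right side is a nonzero constant times $N$. At each point, therefore, some $k$ with $(L^{-T})_{nk}\neq0$ has $|\zeta_k|\geq N/C$. Deleting this coordinate is a linear change of coordinates on the hyperplane, so it keeps the points uniformly separated. The other $t-1$ factors then sum to $O(\log^{t-1}N)$, and (\ref{diff}) is $O(N^{-1}\log^{t-1}N)$.

We conclude that
\begin{equation}
\Tr U^t=\frac{M^{t/2}}{|\beta^t-1|^2}\sum_{\mathrm{Fix}\,\Phi^t}e(-NS)
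+O\big(N^{-1}\log^{t-1}N\big).
\label{gutz}
\end{equation}
The prefactor equals $|\det(1-D\Phi^t)|^{-1/2}$, so this is statement (B).

\section{Symbolic dynamics}

For the ordinary baker map each word labels one periodic point. Here the shear introduces further cuts, and a word may label several points or none. We show that both events are exponentially rare. Throughout this section $M\geq2^{200}$, the other parameters are arbitrary, and implied constants may depend on $M$.

The positions evolve by themselves under $f(x,y)=(y,\{ay-Mx+c_\epsilon\})$. This map has $M$ inverse branches on the unit square,
\begin{equation}
g_j(y,y')=\big((j+\{ay-y'+c_j\})/M,\;y\big),
\end{equation}
each dividing areas by $M$. The digits of a uniformly distributed point are thus independent and uniform. Conversely, $g_j(q)$ is uniform if $j$ and $q$ are independent and uniform. By (\ref{rec}), the pairs $(\eta_n,\eta_{n-1})$ follow the same law backwards in time, with $d_j$ in place of $c_j$. It is enough to treat the positions.

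We use the norm $\|(x,y)\|=\max(|x|,|y|/\sqrt M)$, for which
\begin{equation}
\|A\|\le3\sqrt M,\qquad \|A^{-1}\|\le\lambda\equiv3/\sqrt M .
\end{equation}
With $z_n=ax_{n+1}-x_{n+2}+c_{\epsilon_n}$, equation (\ref{rec}) says that
\begin{equation}
Mx_n=\epsilon_n+\{z_n\},\qquad m_n=\epsilon_n-[z_n].
\label{carry}
\end{equation}
Say that a word $\epsilon_0\ldots\epsilon_{\ell-1}$ {\it splits} if two trajectories of $f$ with these digits have different $m_0$. We claim that
\begin{equation}
\mbox{the fraction of words of length $\ell$ that split is at most } 2M\cdot100^{-\ell}.
\label{split}
\end{equation}

Take two such trajectories. Let $0=n_1<\cdots<n_b<\ell$ be the times at which their integers $m_n$ differ, and put $n_{b+1}=\ell$. There are at most $2^\ell$ choices for these times. By (\ref{carry}), at each of them an integer lies between the two values of $z_n$. We fix the times and distinguish two cases.

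Suppose first that $b>\ell/10$. At each $n=n_i\le\ell-3$, the closure of the interval $aI_{\epsilon_{n+1}}-I_{\epsilon_{n+2}}+c_{\epsilon_n}$ contains an integer. Given the preceding digits, this leaves at most $|a|+2\le\lambda M$ values of $\epsilon_{n+2}$. The fraction of words is then at most $\lambda^{b-2}\le M\lambda^{\ell/10}$.

Suppose now that $b\le\ell/10$, and consider the block that starts at $n=n_i$ and has length $k=n_{i+1}-n_i$. From time $n+1$ to time $n+k$, the difference of the trajectories evolves by $A$ and ends with norm at most one. Its norm at time $n+1$ is thus at most $\lambda^{k-1}$, and the two values of $z_n$ differ by at most $M\lambda^k$. By (\ref{carry}), $x_n$ lies within $\lambda^k$ of a multiple of $1/M$.

Cover this part of the square by rectangles with sides $\rho$ and $\rho\sqrt M$, where $\rho=M^{-1}(3\sqrt M)^{-k}$. The number required is at most
\begin{equation}
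(M+1)(2M\,9^k+1)\big(\sqrt M(3\sqrt M)^k+1\big)\le12\cdot27^kM^{(k+5)/2}.
\end{equation}
Points of one rectangle that share their first $j<k$ pairs $(\epsilon,m)$ are within $M^{-1}(3\sqrt M)^{-1}$ of each other after $j$ steps. This leaves at most two choices for the next digit, and then at most two for the next $m$. One rectangle therefore produces at most $4^k$ blocks of digits.

There are consequently at most $1296^kM^{(k+5)/2}$ possibilities for the block, and at most $1296^\ell M^{3\ell/4}$ for the word. The two cases together give the fraction
\begin{equation}
2^\ell\big(M\lambda^{\ell/10}+1296^\ell M^{-\ell/4}\big),
\end{equation}
which proves (\ref{split}).

Let $Z_\epsilon$ be the set of points whose itinerary begins with the word $\epsilon$ of length $\ell$. If no suffix longer than $\ell/2$ splits, these points share their first $[\ell/2]$ integers $m_n$. Hence
\begin{equation}
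\mathrm{diam}\,Z_\epsilon\le\lambda^{[\ell/2]}
\quad\mbox{for all but a fraction $O(10^{-\ell})$ of the words.}
\label{diam}
\end{equation}
By the Borel-Cantelli lemma, the future digits determine $q$ almost everywhere. Likewise the past digits determine $p$. Thus $\Phi$ is isomorphic to the Bernoulli shift on $M$ equally likely symbols.

Now let $n_x(\epsilon)$ and $n_\eta(\epsilon)$ be the numbers of vectors $x^m$ and $\eta^{m'}$ in $Q_\epsilon$. The word $\epsilon$ labels $n(\epsilon)=n_xn_\eta$ fixed points of $\Phi^t$. On $Q_\epsilon$, each $(Lx)_n$ varies by at most $(1+|a|+M)/M<2$, so $n_x\le2^t$. Two different solutions have different vectors $m$, so $n_x\geq2$ implies that some rotation of $\epsilon$ splits. Therefore
\begin{equation}
n(\epsilon)\le4^t,\qquad
\#\{\epsilon:n(\epsilon)\geq2\}\le4Mt\,100^{-t}M^t .
\label{many}
\end{equation}

To show that a solution usually exists, take independent uniform points $q',q''$. Let $\epsilon'$ and $\epsilon''$ be their itineraries, of lengths $[t/2]$ and $t-[t/2]$. The concatenation $\epsilon=\epsilon'\epsilon''$ is then a uniform word. Let $B',B''$ be the closed balls of radius $\rho=\lambda^{[t/4]}$ about $q',q''$. By (\ref{diam}), $Z_{\epsilon'}\subset B'$ and $Z_{\epsilon''}\subset B''$, except with probability $O(10^{-t/2})$.

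Let $g_{\epsilon''}$ be the composition of inverse branches that maps the square onto $Z_{\epsilon''}$. Since $\epsilon''$ is independent of $q'$, the successive images of $q'$ under these branches are uniform. Except with probability $O(t\rho)$, the point $q'$ and all these images are farther than $\rho$ from the edges of the square and from the finitely many lines on which some $g_j$ jumps. Then $g_{\epsilon''}$ is an affine contraction on $B'$. Similarly, $g_{\epsilon'}$ is an affine contraction on $B''$.

Outside these exceptional events, $g_{\epsilon'}\circ g_{\epsilon''}$ contracts $B'$ into itself. Its fixed point is periodic with word $\epsilon$. Applying the same argument to the momenta, we obtain
\begin{equation}
\#\{\epsilon:n(\epsilon)=0\}=O(3^{-t})\,M^t .
\label{none}
\end{equation}

\section{Action degeneracies and the form factor}

The mean of $e(N(S-S'))$ over the multiples $N$ of $M$ is one if $M(S-S')$ is an integer, and zero otherwise. By (\ref{gutz}), the limit in (\ref{main}) exists and equals
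\begin{equation}
K(t)=\frac{M^t}{|\beta^t-1|^4}\,\mathcal P_t
=\big(1+O(M^{-t/2})\big)M^{-t}\,\mathcal P_t .
\label{pairs}
\end{equation}
Here $\mathcal P_t$ counts the ordered pairs of fixed points of $\Phi^t$ with $M(S-S')\in\Z$.

Let $\chi_j\in\{0,1\}^t$ mark the occurrences of the letter $j$ in $\epsilon$. For $\omega^t=1$, write $\hat\chi(\omega)=\sum_n\chi_n\omega^{-n}$. When (\ref{action}) is expanded over $\Q(a)$, the coefficient of $d_ic_j$ is
\begin{equation}
\chi_i\cdot L^{-1}\chi_j=\frac1t\sum_{\omega^t=1}
\frac{\overline{\hat\chi_i(\omega)}\,\hat\chi_j(\omega)}{\omega\,(\omega+M\bar\omega-a)} .
\label{poles}
\end{equation}
If $S-S'$ is rational, (G2) forces these coefficients to agree for the two words. They are rational functions of $a$ with rational coefficients, and $a$ is transcendental, so they agree identically. The poles $\omega+M\bar\omega$ are distinct. Comparing residues gives
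\begin{equation}
\overline{\hat\chi_i(\omega)}\,\hat\chi_j(\omega)
=\overline{\hat\chi'_i(\omega)}\,\hat\chi'_j(\omega)
\qquad\mbox{for all } i,j,\omega .
\label{homo}
\end{equation}

Thus the two words have the same periodic cross-correlations. We call them {\it homometric}, borrowing the term used in phase retrieval \cite{BEG}. Rotations of a word are homometric, but there are other examples, such as any word in two letters and its reversal. For $M=2^r$ with $r\geq r_0=10^{11}$, we shall prove two facts.

(H1) {\it Each word is homometric to at most $2^t$ words.}

(H2) {\it The number of homometric pairs that are not related by a rotation is $O(2^{-\sqrt t/2})\,M^t$.}

Equation (\ref{homo}) implies $\hat\chi'_j(\omega)=\varphi(\omega)\hat\chi_j(\omega)$, with phases $\varphi(\omega)$ that do not depend on $j$. We may take $\varphi(\bar\omega)=\overline{\varphi(\omega)}$. These phases define a real orthogonal circulant matrix $O$ such that $O\chi_j=\chi'_j$ for every $j$.

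Write the $r$ binary digits of each letter as signs. A word then becomes an array $u=(u^1,\ldots,u^r)\in\{\pm1\}^{rt}$. Each $u^s$ is a fixed linear combination of the $\chi_j$, so a homometric word has the array $u'=Ou$, with $O$ acting on each $u^s$.

We repeatedly use the familiar fact that a subspace of dimension $n$ contains at most $2^n$ vectors of signs, because some $n$ coordinates determine its elements. Circulant matrices form a space of dimension $t$, and (H1) follows.

For (H2), let $\sigma$ be the cyclic shift. Call a pair {\it near} if $u'$ differs from some $\pm\sigma^ku$ in at most $rt/10$ entries, and {\it far} otherwise. Probabilities and expectations below refer to a uniform array $u$.

{\it Near pairs.} Fix the sign and $k$, and write $u'=\pm\sigma^k(u+v)$, where $v$ has entries $0,\pm2$. Suppose first that $v\neq0$. Let $\Omega$ be the set of frequencies at which the vector $\hat v(\omega)\in\mathbb C^r$ is nonzero, and put $n=|\Omega|$. Since $v$ is integral, $\Omega$ is closed under Galois conjugation. There are at most $2^{\tau(t)}$ such sets, where $\tau(t)$ is the number of divisors of $t$.

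Given $\Omega$, each $v^s$ is a combination of $n$ known exponentials. By Vandermonde's determinant, $v$ is determined by its values on any $n$ cyclically consecutive sites. This has two consequences.

First, some such window contains at most $rn/10$ nonzero entries. The binary entropy of $1/10$ is less than $0.47$, and each nonzero entry has two signs. So there are at most $t\,2^{0.57rn}$ choices of $v$.

Second, every such window contains a nonzero entry, so $v$ has at least $t/n$ of them. Each fixes an entry of $u$, because $u=-v/2$ there.

In addition, $\hat u(\omega)$ must be parallel to $\hat v(\omega)$ for each $\omega\in\Omega$. This confines $u$ to a subspace of codimension $(r-1)n$. The probability that $u$ is compatible with a given $v$ is therefore at most
\begin{equation}
\min\big(2^{-(r-1)n},\,2^{-t/n}\big)\le2^{-3(r-1)n/4-t/(4n)} .
\end{equation}
We have $3(r-1)/4-0.57r\geq1$ and $n+t/(4n)\geq\sqrt t$. Summing over $v$, $\Omega$, $k$ and the sign gives at most
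\begin{equation}
2t^2\,2^{\tau(t)-\sqrt t}\,M^t
\label{near}
\end{equation}
near pairs with $v\neq0$.

If $v=0$ and the sign is positive, the words are related by a rotation. If $v=0$ and the sign is negative, let $w$ be the entrywise product of $u^1$ and $u^2$. It is also a combination of the $\chi_j$, so $Ow=\sigma^kw$, whereas $Ou^1=-\sigma^ku^1$. At every frequency, then, $\hat u^1$ or $\hat w$ vanishes. One of these two uniform sign vectors has a transform that vanishes on a Galois closed set of at least $t/2$ frequencies. This case contributes at most $2t\,2^{\tau(t)-t/2}M^t$ pairs.

{\it Far pairs.} Normalize the scalar product of arrays by $1/(rt)$, so that $|u|=1$. A far pair has $|\langle u',\sigma^ku\rangle|<0.8$ for all $k$. For nonreal $\omega$, round $\varphi(\omega)$ to a $629$th root of unity, respecting conjugation. This gives an orthogonal circulant matrix $O_0$ within $1/200$ of $O$ in operator norm, taken from a list of at most $4\cdot26^t$ matrices.

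Fix $O_0$. Let $\mathcal A$ be the set of $u$ for which some array of signs $u'$ satisfies
\begin{equation}
|O_0u-u'|\le1/200,\qquad |\langle u',\sigma^ku\rangle|<0.8\quad\mbox{for all }k .
\label{setA}
\end{equation}
Assume that $\mathcal A$ is not empty, and let $u_*$ be a point of $\mathcal A$ nearest to $u$. We claim that
\begin{equation}
\Ex\,|u-u_*|^2>200^{-2}.
\label{dist}
\end{equation}

Suppose otherwise. The entries of a row of $O_0$ are the numbers $o_k=\Ex\langle O_0u,\sigma^ku\rangle$. Replacing $u$ by $u_*$ changes the scalar product by at most $2|u-u_*|$. So (\ref{setA}) gives $|o_k|\le0.815$ for every $k$.

Let $X$ be one entry of $O_0u$. It is a sum of independent signs with weights $o_k$, where $\sum o_k^2=1$. With $Y=X^2-1$, we have
\begin{equation}
\Ex Y^2=2-2\sum_ko_k^4\geq2(1-0.815^2)>0.67,\qquad
\Ex|Y|^3\le1+\Ex X^6\le16 .
\end{equation}
On the other hand, $O_0u$ lies within $|u-u_*|+1/200$ of an array of signs, and all its entries have the same distribution. Hence $\Ex(|X|-1)^2\le10^{-4}$. Since $\Ex(|X|+1)^2\le4$, the Cauchy-Schwarz inequality gives $\Ex|Y|\le0.02$. A second application gives
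\begin{equation}
0.44<(\Ex Y^2)^2\le\Ex|Y|\;\Ex|Y|^3\le0.32 ,
\end{equation}
which is a contradiction. This proves (\ref{dist}).

The bounded differences inequality \cite{McD} applies to a function of $n$ independent signs that changes by at most one when a sign is flipped. It says that the function falls $s$ or more below its mean with probability at most $\exp(-2s^2/n)$. Apply it to the Hamming distance from $\mathcal A$, whose mean exceeds $rt/160000$ by (\ref{dist}). The probability of $\mathcal A$ is at most
\begin{equation}
\exp(-2rt/160000^2)\le e^{-7t}.
\end{equation}
Summing over $O_0$ and using (H1), we find at most $4(52e^{-7})^tM^t$ far pairs, where $52e^{-7}<0.05$. Since $\tau(t)=o(\sqrt t)$, this and the bounds on near pairs prove (H2).

We can now evaluate $\mathcal P_t$. All but $O(tM^{t/2})$ words have least period $t$. If such a word labels a fixed point, the $t$ points of its orbit share its action. By (\ref{none}),
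\begin{equation}
\mathcal P_t\geq t\,\big(1-O(3^{-t})\big)M^t .
\end{equation}

In the other direction, $\mathcal P_t$ is at most the sum of $n(\epsilon)n(\epsilon')$ over homometric pairs. By (H2), the terms in which both factors are at most one add up to no more than $(t+O(2^{-\sqrt t/2}))M^t$. By (H1) and (\ref{many}), the other terms add up to no more than
\begin{equation}
2\cdot2^t\cdot16^t\cdot4Mt\,100^{-t}M^t=O(2^{-t})\,M^t .
\end{equation}
Inserting these bounds in (\ref{pairs}) gives (\ref{main}). Together with the Bernoulli property of Sec.~VI, this proves (C).

Traces at different times are uncorrelated under the same average. Indeed, the coefficients (\ref{poles}) add up over $i,j$ to $t/(1-a+M)$. By (G2), no action is rational, nor is any sum of two actions, nor any difference of actions with different $t$.

This determines the smoothed number variance. Let $\phi_j$ be the eigenangles of $U$, and let $b$ be a real window whose transform $\hat b(s)=(2\pi)^{-1}\int b(x)e^{-isx}dx$ is smooth and compactly supported. For a scale $T>0$,
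\begin{equation}
\sum_j\sum_{k\in\Z}b\big(T(\phi_j-\phi+2\pi k)\big)-\frac{N^2\hat b(0)}{T}
=\frac1T\sum_{t\neq0}\hat b(t/T)\,e^{-it\phi}\,\Tr U^t .
\end{equation}
For every $\phi$, the average of this quantity over $N$ is zero. By (\ref{main}), its mean square is
\begin{equation}
\frac2{T^2}\sum_{t\geq1}|\hat b(t/T)|^2K(t)\ \longrightarrow\
2\int_0^\infty s\,|\hat b(s)|^2\,ds\qquad(T\to\infty).
\end{equation}
The limit is the Dyson-Mehta variance of the unitary class \cite{DM}.

\section{Discussion}

A baker map can spiral through any angle and keep an exact propagator of Balazs-Voros type. The restriction to a quarter turn in \cite{SVO} came from rotating the cells rigidly. With a shear in its place, and with generic offsets, the degeneracies and the tensor product structure disappear for every Planck constant. This holds already for two strips. It also holds for $M=4$, which has the same alphabet and stretching factor as the earlier map.

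Two features of the CUE form factor are established. The slope is given by (\ref{main}). The height of the plateau follows from (A), since a simple spectrum makes the long time average of $|\Tr U^t|^2$ equal to the dimension $N^2$.

We have no control over the times in between, because $N$ tends to infinity before $t$ in (\ref{main}). In particular, neither result gives a quantitative level repulsion. The threshold $r_0=10^{11}$ is also enormous. It comes from the count of far pairs, which we have not tried to optimize. Equation (\ref{pairs}) holds for every $M\geq2$, so the slope for a small number of strips is now a purely classical question about coincidences of actions.

\end{document}
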